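\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\title[Minimum degrees of Ramsey-minimal graphs]{On the minimum degree of Ramsey-minimal graphs\\ for arbitrary tuples of graphs}
\author{Claude}
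\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tuple of graphs $\cT=(H_1,\dots,H_q)$, let $s_q(\cT)$ be the smallest minimum degree of a graph that is $q$-Ramsey-minimal for $\cT$. In 1976, Burr, Erd\H{o}s, and Lov\'asz proved that $s_2(K_t)=(t-1)^2$, although the Ramsey number of $K_t$ is exponential in $t$. Polynomial bounds have since been obtained for tuples of cliques and for several other families, but for general graphs the upper bound has remained the Ramsey number. In this paper, we show that the parameter is always polynomial: there is an absolute constant $C$ such that $s_q(\cT)\leq (qn)^C$ for every $q$-tuple of graphs on at most $n$ vertices. For two colors we prove the sharp bound $s_2(H)\leq\Delta(H)^2$ for every graph $H$. For $3$-connected graphs we show that the minimum degree governs the parameter, in that $s_2(H)<4\delta(H)^2$ and $s_q(H)\leq (q\delta(H))^C$. The proofs replace signal senders by a forcing theorem that needs no connectivity assumption.
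\end{abstract}

\maketitle

\section{Introduction}

Let $\cT=(H_1,\dots,H_q)$ be a tuple of graphs. A graph $G$ is \emph{$q$-Ramsey} for $\cT$ if, however its edges are colored with $[q]=\{1,\dots,q\}$, some color $i$ contains a copy of $H_i$. It is \emph{$q$-Ramsey-minimal} for $\cT$ if, in addition, none of its proper subgraphs is $q$-Ramsey for $\cT$. We write $\cM_q(\cT)$ for the set of these minimal graphs, and we replace $\cT$ by $H$ in the notation when all $H_i$ equal $H$. Throughout, $q\geq2$, and every $H_i$ has at least one edge and no isolated vertices.

The systematic study of $\cM_q(\cT)$ goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, who introduced, among others, the parameter
\[ s_q(\cT)=\min\{\delta(G): G\in\cM_q(\cT)\}.\]
They proved that $s_2(K_t)=(t-1)^2$. Thus a vertex of quadratic degree can be indispensable in a Ramsey graph for $K_t$, even though every such graph has exponentially large chromatic number. It is natural to ask whether this is a peculiarity of cliques or a feature of all graphs.

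For an arbitrary graph $H$ with $q$-color Ramsey number $R_q(H)$, one has the elementary bounds
\begin{equation}\label{eq:trivial}
q(\delta(H)-1)+1\leq s_q(H)\leq R_q(H)-1,
\end{equation}
recorded for two colors by Fox and Lin~\cite{FL}. The lower bound is attained for $q=2$ by complete bipartite graphs~\cite{FL} and by many other bipartite graphs~\cite{SZZ}, and for every $q$ by cycles of length at least four~\cite{BCG}. The value of $s_2$ is also known for a clique with one extra vertex of any given degree~\cite{FGLPS14,GRS}. For cliques and many colors, the work of Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS16} was followed by a series of improvements~\cite{AMSV,BBL,GW,HRS}, and Dunn and Liebenau~\cite{DL} recently showed that $s_q(K_t)=\Theta(q^2\log q)$ for fixed $t\geq3$. Asymmetric tuples of cliques and cycles were treated in~\cite{BBCGLL}, and Boyadzhiyska and Lesgourgues~\cite{BL} obtained a polynomial bound for all tuples of cliques.

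Grinshpun, Raina, and Sengupta~\cite{GRS} pointed out that all known values of $s_2(H)$ are polynomial in the order of $H$, whereas the upper bound in~\eqref{eq:trivial} can be exponential. To our knowledge, no general bound explaining this has been available. There are two obstacles. For non-bipartite graphs, the known upper bounds use gadgets called \emph{signal senders}, whose constructions~\cite{BL,BEL,BNR,RS} rely on $3$-connectivity or on the particular shape of the graphs. Moreover, even when senders exist, one has to design a colored neighborhood for the vertex of small degree without creating a forbidden graph, and this has been done one family at a time. In this article we overcome both obstacles and prove three general upper bounds, which we now describe.

\subsection{A polynomial bound}
Our first theorem shows that the phenomenon found by Burr, Erd\H{o}s, and Lov\'asz occurs for all graphs and any number of colors.

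\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that every $q$-tuple $\cT$ of graphs with at most $n$ vertices each satisfies
\[ s_q(\cT)\leq (qn)^C.\]
\end{theorem}

For comparison, $R_q(H)>2^q$ for every non-bipartite $H$, and $R_2(H)$ is exponential in $n$ for almost every $n$-vertex graph $H$. Apart from the value of the exponent, which we do not optimize, Theorem~\ref{thm:poly} extends the upper bound of~\cite{BL} from cliques to arbitrary graphs.

\subsection{Maximum degree}
Our second bound does not depend on the order of the graphs, and for two colors it is sharp. Let $d(H)$ be the least integer $d$ such that $H$ has an independent set $I$ with $\chi(H-I)<\chi(H)$ whose vertices all have degree at most $d$. Then $\chi(H)-1\leq d(H)\leq\Delta(H)$ (see Section~\ref{sec:maxdeg}).

\begin{theorem}\label{thm:maxdeg}
Let $\cT=(H_1,\dots,H_q)$ be any tuple of graphs, and put $r_i=\chi(H_i)-1$ and $d_i=d(H_i)$. Then
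\[ s_q(\cT)\leq r_1\cdots r_q\Bigl(1+\sum_{i=1}^q\Bigl(\frac{d_i}{r_i}-1\Bigr)\Bigr)\leq \Delta(H_1)\cdots\Delta(H_q).\]
\end{theorem}

For $q=2$, the first bound gives the exact values $s_2(K_s,K_t)=(s-1)(t-1)$ of~\cite{BEL} and $s_2(K_{a,b})=2\min\{a,b\}-1$ of~\cite{FL}. For a single graph with maximum degree $\Delta$ and chromatic number $\chi$, it implies $s_2(H)\leq\Delta^2-(\Delta+1-\chi)^2$. Together with Brooks' theorem and the fact that $s_2(C_\ell)=3$ for $\ell\geq4$~\cite{BCG}, this shows that cliques are the extreme case.

\begin{cor}
Every graph $H$ satisfies $s_2(H)\leq\Delta(H)^2$. For connected $H$, equality holds if and only if $H$ is complete.
\end{cor}

\subsection{Minimum degree}
One cannot replace $\Delta(H)$ by any function of $\delta(H)$ in general, since $s_2(H)=t-1$ when $H$ is $K_t$ with a pendant edge~\cite{FGLPS14}. For $3$-connected graphs, however, we show that the lower bound in~\eqref{eq:trivial} is correct up to a polynomial, and that the same upper bounds hold for asymmetric tuples.

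\begin{theorem}\label{thm:mindeg}
There is an absolute constant $C$ with the following property. Let $\cT=(H_1,\dots,H_q)$, where each $H_i$ is $3$-connected or a triangle, and let $\delta=\max_i\delta(H_i)$.
\begin{enumerate}[label=(\roman*)]
\item $s_q(\cT)\leq(q\delta)^C$.
\item If every $H_i$ has more than $q\delta$ vertices, then $s_q(\cT)\leq2q^2\delta^2$.
\item If $q=2$, then $s_2(\cT)\leq(2\delta(H_1)-1)(2\delta(H_2)-1)$.
\end{enumerate}
\end{theorem}

Cliques show that (iii) is tight up to a factor of $4$.

\medskip
None of our proofs constructs senders. A sender controls the colors of prescribed edges, whereas we only force a color pattern to appear \emph{somewhere} in a large graph that is not Ramsey. We then attach new vertices to \emph{all} small sets of vertices, much as in the bipartite constructions of~\cite{FL,SZZ}. If the result is Ramsey, each of its Ramsey-minimal subgraphs must keep a new vertex. This weaker kind of forcing can be derived, for arbitrary tuples, from the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. Most of the work lies in designing the patterns.

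\medskip
\paragraph{\textbf{Organization of the paper.}}
Section~\ref{sec:prelim} contains the definitions and the statement of the forcing theorem, Theorem~\ref{thm:forcing}. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:maxdeg}, \ref{thm:mindeg}, and~\ref{thm:poly} from it, in this order. The forcing theorem is proved in Section~\ref{sec:forcing}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cT=(H_1,\dots,H_q)$ is a tuple of graphs, $n$ is an upper bound on their orders $v(H_i)$, and $r_i=\chi(H_i)-1$. Thus $1\leq r_i<n$.

A \emph{pattern} is a graph whose edges are colored with colors from $[q]$. Subpatterns, copies, and homomorphisms of patterns respect the colors, and subpatterns need not be induced. A pattern is \emph{$\cT$-free} if for no $i$ it contains $H_i$ in color $i$. The \emph{blow-up} $X(m)$ of a graph or pattern $X$ is obtained by replacing each vertex by an independent set of size $m$, called its \emph{cell}, and each edge by a complete bipartite graph of the same color. Sets of at most one vertex count as cliques of every color.

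\begin{definition}[Gluing class]
A class $\cX$ of patterns is a \emph{gluing class} if it contains the one-vertex pattern, is closed under isomorphism and taking subpatterns, and contains the union of any two of its members whose common vertex set either has size at most one or is an edge of the same color in both. A color is \emph{active} if it occurs in some member of $\cX$. A pattern is \emph{locally in $\cX$} if all its subpatterns on at most $n$ vertices belong to $\cX$.
\end{definition}

Given a reflexive and transitive relation $\preceq$ on $[q]$, we write $i\sim c$ if $i\preceq c$ and $c\preceq i$.

\begin{definition}[Adapted class]
A gluing class $\cX$, together with a reflexive and transitive relation $\preceq$ on $[q]$, is \emph{adapted} to $\cT$ if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every member of $\cX$ is $\cT$-free.
\item\label{A2} Let $i$ be active and $c\in[q]$. If $i\preceq c$, then $c$ is active. If $i\not\preceq c$, then $H_c$ with all edges colored $i$ belongs to $\cX$.
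\item\label{A3} If $i,j$ are distinct active colors and $j\preceq i\sim c$, then $H_c$ has an edge-coloring with colors from $\{i,j\}$ that belongs to $\cX$.
\end{enumerate}
\end{definition}

Let $X$ be a subpattern of $X^+$. We call a set $B\subseteq V(X)$ \emph{$i$-full} if at least $n$ vertices of $V(X^+)\setminus V(X)$ are joined to all of $B$ in color $i$. Subsets of $i$-full sets are $i$-full. A set $S\subseteq V(X)$ \emph{splits} if it has a partition $S=S_1\cup\dots\cup S_q$, possibly with empty parts, in which each $S_i$ is $i$-full. We can now state our substitute for senders.

\begin{theorem}[Forcing theorem]\label{thm:forcing}
Let $(\cX,\preceq)$ be adapted to $\cT$, let $X$ be locally in $\cX$, and let $D$ be a positive integer with $s_q(\cT)>D$. Then there are a permutation $\pi$ of $[q]$ with $\pi(i)\sim i$ for all $i$ and an $(H_{\pi(1)},\dots,H_{\pi(q)})$-free pattern $X^+\supseteq X$ in which every set of at most $D$ vertices of $X$ splits.
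\end{theorem}

In our applications, neither $X$ nor $D$ changes when graphs with equivalent indices are exchanged. We will therefore rename $H_{\pi(i)}$ as $H_i$ and assume that $X^+$ is $\cT$-free. To prove that $s_q(\cT)\leq D$, it then suffices to find some $H_i$ in color $i$ in $X^+$. Since $H_i$ is $(r_i+1)$-colorable, we have the following.

\begin{obs}\label{obs:complete}
If an $i$-full set contains $K_{r_i}(v(H_i))$ in color $i$, then $X^+$ contains $H_i$ in color $i$.
\end{obs}

We also need a standard partition result.

\begin{lemma}\label{lem:vertex}
Let $Z$ be a nonempty pattern that is locally in a gluing class $\cX$, and let $r,k\geq1$. There are patterns $Y_1,\dots,Y_r$, locally in $\cX$ and using only colors of $Z$, such that for every $k$-coloring of $V(Y_1)\times\dots\times V(Y_r)$ there are copies $Z_j\subseteq Y_j$ of $Z$ for which $V(Z_1)\times\dots\times V(Z_r)$ is monochromatic.
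\end{lemma}

\begin{proof}
We may assume $v(Z)\geq2$. For $r=1$, take a $v(Z)$-uniform hypergraph with girth greater than $n$ and chromatic number greater than $k$, which exists by a theorem of Erd\H{o}s and Hajnal~\cite{EH}, and put a copy of $Z$ on each hyperedge. If $|W|\leq n$, the incidence graph between $W$ and the hyperedges is a forest. Hence the pattern induced on $W$ is built from members of $\cX$ by gluing along at most one vertex at a time.

For $r>1$, choose $Y_1,\dots,Y_{r-1}$ by induction, and choose $Y_r$ by the case $r=1$ with $k^{v(Y_1)\cdots v(Y_{r-1})}$ colors. First find $Z_r$ all of whose vertices induce the same coloring of $V(Y_1)\times\dots\times V(Y_{r-1})$, and then find $Z_1,\dots,Z_{r-1}$ for this coloring.
\end{proof}

\section{Applications of the forcing theorem}\label{sec:applications}

\subsection{Maximum degree}\label{sec:maxdeg}

In this subsection we prove Theorem~\ref{thm:maxdeg}. For each $i$, fix an inclusion-minimal independent set $I_i\subseteq V(H_i)$ as in the definition of $d_i$, and fix a proper $r_i$-coloring of $H_i-I_i$. By minimality, every vertex of $I_i$ has a neighbor in each of the $r_i$ color classes. In particular $r_i\leq d_i\leq\Delta(H_i)$. The second inequality of the theorem follows, since $1+\sum_i(a_i-1)\leq\prod_ia_i$ whenever all $a_i\geq1$.

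Order the colors so that $r_1\leq\dots\leq r_q$, and let $i\preceq c$ mean $r_i\leq r_c$. Let $\Lambda$ be the complete pattern on $[r_1]\times\dots\times[r_q]$ in which each edge is colored by the first coordinate where its ends differ. For two cliques, this is the pattern used in~\cite{BEL}. Let $\cX$ be the class of patterns with a homomorphism to $\Lambda$. Its active colors are those with $r_i\geq2$.

\begin{lemma}
The class $\cX$ is a gluing class adapted to $\cT$.
\end{lemma}

\begin{proof}
Permuting the values of one coordinate, in a way that may depend on the earlier coordinates, is an automorphism of $\Lambda$. So the automorphism group is transitive on the vertices and on the ordered edges of each color. Homomorphisms to $\Lambda$ can therefore be made to agree on a common vertex or edge, and $\cX$ is a gluing class.

A graph with all edges colored $i$ is in $\cX$ if and only if it is $r_i$-colorable. This gives~\ref{A1} and~\ref{A2}. In~\ref{A3} we may assume $j<i$, as otherwise $r_j=r_i$ and we can exchange the two. Color the edges of $H_c$ meeting $I_c$ with $j$ and the others with $i$. Let the $j$th coordinate be $2$ on $I_c$ and $1$ elsewhere, let the $i$th coordinate properly color $H_c-I_c$, and set all remaining values to $1$. This is a homomorphism to $\Lambda$.
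\end{proof}

We define patterns $X_{q+1},X_q,\dots,X_1$ so that $X_i$ uses only colors $i,\dots,q$ and is locally in $\cX$. Let $X_{q+1}$ be a single vertex. Given $X_{i+1}$, apply Lemma~\ref{lem:vertex} to it with $r=r_i$ and $k=n^n$. Form $X_i$ from disjoint copies of the resulting patterns $Y_1,\dots,Y_{r_i}$ by adding, in color $i$, all edges between different $Y_j$. To see that $X_i$ is locally in $\cX$, take at most $n$ of its vertices, map those in $Y_j$ homomorphically to $\Lambda$, and overwrite the first $i$ coordinates of their images with $(1,\dots,1,j)$.

Let $D$ be the first bound in Theorem~\ref{thm:maxdeg}, and suppose that $s_q(\cT)>D$. The blow-up $X=X_1(m)$ is locally in $\cX$, so Theorem~\ref{thm:forcing} gives a $\cT$-free pattern $X^+$. The \emph{profile} of a set $B\subseteq V(X)$ is the function on $V(X_1)$ counting the vertices of $B$ in each cell. Take $m$ sufficiently large. By the product version of Ramsey's theorem, we can shrink all cells to size $\max\{n,D\}$ so that, for every $i$, whether a set of at most $n$ remaining vertices is $i$-full depends only on its profile. We may thus speak of $i$-full profiles.

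\begin{claim}\label{cl:profile}
Let $x_1,\dots,x_{r_i}$ form a clique of color $i$ in $X_1$. There are positive integers $a_1,\dots,a_{r_i}$ with sum $d_i$ such that the profile equal to $a_j$ at $x_j$, and to zero elsewhere, is not $i$-full.
\end{claim}

\begin{proof}
Suppose that all these profiles are $i$-full. Embed $H_i-I_i$ in color $i$ by placing its $j$th color class in the cell of $x_j$. For $u\in I_i$, the image of the neighborhood of $u$ has at most $d_i$ vertices and meets all $r_i$ cells. It is contained in a set with one of these profiles, so it is $i$-full. We can now embed the vertices of $I_i$ one by one outside $X$, contradicting that $X^+$ is $\cT$-free.
\end{proof}

Put $p_i=r_i\cdots r_q$ and $p_{q+1}=1$. We regard a function on a subset of $V(X_1)$ as a profile by extending it by zero.

\begin{claim}\label{cl:weights}
For $1\leq i\leq q+1$, every copy of $X_i$ in $X_1$ contains a set $U$ of $p_i$ vertices with positive integer functions $w_i,\dots,w_q$ on $U$ such that:
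\begin{enumerate}[label=(\alph*)]
\item $\sum_{x\in U}w_c(x)=p_id_c/r_c$ for $i\leq c\leq q$;
\item for every map $\lambda\colon U\to\{i,\dots,q\}$, there are a color $c\geq i$ and a set $B\subseteq\lambda^{-1}(c)$ such that the profile $w_c|_B$ has sum $d_c$ and is not $c$-full.
\end{enumerate}
\end{claim}

\begin{proof}
We use downward induction. For $i=q+1$, the set $U$ is a single vertex and both conditions are vacuous. Let $i\leq q$. Every element of $V(Y_1)\times\dots\times V(Y_{r_i})$ is a clique of color $i$, and we color it by a vector given by Claim~\ref{cl:profile}. By the choice of the $Y_j$, there are copies of $X_{i+1}$ in $Y_1,\dots,Y_{r_i}$ all of whose transversals receive the same vector $(a_1,\dots,a_{r_i})$. By induction, these copies contain sets $U_1,\dots,U_{r_i}$ carrying functions $w_{i+1},\dots,w_q$. Let $U$ be their union, and put $w_i=a_j$ on $U_j$. Then (a) holds. For (b), if $\lambda$ takes the value $i$ on every $U_j$, let $c=i$ and let $B$ consist of one such vertex from each $U_j$. Otherwise $\lambda$ omits $i$ on some $U_j$, and the induction hypothesis applies.
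\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxdeg}]
Apply Claim~\ref{cl:weights} with $i=1$. Form a set $S$ by taking $1+\sum_c(w_c(x)-1)$ vertices from the cell of each $x\in U$. By (a), $|S|=D$, so $S$ splits into sets $S_1,\dots,S_q$. By the pigeonhole principle, for each $x\in U$ there is a color $c=\lambda(x)$ such that $S_c$ has at least $w_c(x)$ vertices in the cell of $x$. By (b), some $S_c$ has a subset that is not $c$-full, a contradiction.
\end{proof}

\subsection{Sparse line systems}\label{sec:lines}

The product structure above is exponentially large in $q$. To do better, we place complete multipartite graphs on the lines of an incidence structure, an idea used for cliques by Dudek and R\"odl~\cite{DR} and in~\cite{FGLPS16}. For cliques it suffices to exclude triangles of lines. For general graphs we need all small configurations to be sparse.

A \emph{line system} consists of a set of \emph{points} and a family of subsets, called \emph{lines}, each of which has a color and an ordered partition into \emph{parts}. We call the vertices of its bipartite incidence graph \emph{nodes}.

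\begin{lemma}\label{lem:lines}
There is an absolute constant $C_0$ such that, for all integers $q,m,g\geq2$, there is a line system with $N=(qm)^{C_0g}$ points, colors in $[q]$, and $m$ parts in each line, satisfying the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For every color $i$ and every set $U$ of at least $N/q$ points, some line of color $i$ has at least $m$ points of $U$ in each of its parts.
\item\label{L2} The incidence graph has no cycle of length at most $2g$.
\item\label{L3} Every subgraph of the incidence graph with $v$ nodes, where $1\leq v\leq m^2$, has fewer than $(1+1/g)v$ edges.
\end{enumerate}
\end{lemma}

We refer to this as a \emph{$(q,m,g)$-system}.

\begin{proof}
Let $L=8qm^2$, and let $C_0$ be a large integer. For each color, choose $16N$ sequences of $L$ points, with all entries independent and uniform. Cut each sequence into $m$ parts of length $8qm$.

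Fix $U$ with $|U|\geq N/q$. The number of entries of a part that lie in $U$ is binomial with mean $\mu\geq8m$. By Chebyshev's inequality, it is less than $m$ with probability at most $4/\mu\leq1/(2m)$. So with probability at least $1/2$, a given sequence is \emph{good for $U$}, that is, has at least $m$ entries from $U$ in every part. By Chernoff's inequality, a given color has at most $4N$ good sequences with probability at most $e^{-N}$. As $q2^Ne^{-N}<1/4$, with probability greater than $3/4$ every color has more than $4N$ good sequences for every $U$.

Regard a repeated entry in a sequence as a cycle of length two. A cycle of length $2h$ is specified by $h$ sequences and two positions in each, and it requires $h$ independent coincidences. The expected number of cycles of length at most $2g$ is therefore at most $\sum_{h=1}^g(16qL^2)^h\leq N/4$. With probability at least $3/4$, there are at most $N$ of them.

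Any $e$ given incidences all occur with probability at most $(L/N)^e$, and there are at most $17qN$ nodes. For $v\leq m^2$, the expected number of subgraphs with $v$ nodes and $\lceil(1+1/g)v\rceil$ edges is thus at most
\[ (17qN)^v\Bigl(\frac{m^4L}{N}\Bigr)^{(1+1/g)v}\leq\bigl(17q(m^4L)^2N^{-1/g}\bigr)^v\leq8^{-v}.\]
So~\ref{L3} holds with probability at least $6/7$.

Take an outcome with all three properties, and delete one sequence from each cycle of length at most $2g$. At most $N$ sequences are deleted, and the rest form the required lines.
\end{proof}

An \emph{ear} in a subgraph $\Gamma$ of the incidence graph is a path $x_0\ell_1x_1\cdots\ell_{12}x_{12}$, with points $x_k$ and lines $\ell_k$, whose inner nodes all have degree two in $\Gamma$.

\begin{lemma}\label{lem:ear}
Let $\Gamma$ be a subgraph of the incidence graph of a $(q,m,150)$-system with $2\leq v(\Gamma)\leq m^2$, and let $z$ be a node of $\Gamma$. If all other nodes have degree at least two in $\Gamma$, then $\Gamma$ has an ear of which $z$ is not an inner node.
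\end{lemma}

\begin{proof}
The graph $\Gamma$ is not a forest. Repeatedly deleting nodes of degree at most one removes at most a path starting at $z$. It leaves a nonempty graph $\Gamma'$ of minimum degree at least two, in which all nodes but at most one differ from $z$ and have the same degree as in $\Gamma$.

Suppose that $\Gamma'$ has no path consisting of $50$ nodes of degree two. By~\ref{L2}, no component of $\Gamma'$ is a cycle. Suppressing the nodes of degree two gives a multigraph with $v'$ nodes and $e'\geq3v'/2$ edges. Then $v(\Gamma')\leq v'+49e'\leq50e'$, and
\[ e(\Gamma')-v(\Gamma')=e'-v'\geq e'/3\geq v(\Gamma')/150,\]
contradicting~\ref{L3}. So there is such a path. It contains $25$ consecutive nodes avoiding the exceptional one, and hence $23$ such nodes beginning and ending with a line. With the two adjacent points, they form a path by~\ref{L2}, and this is the required ear.
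\end{proof}

Given a $(q,m,150)$-system and integers $\rho_1,\dots,\rho_q\in[m]$, we define its \emph{line pattern} $P$. For a line $\ell$ of color $i$, let $P_\ell$ be the pattern on the points of $\ell$ whose edges, all of color $i$, form the complete $\rho_i$-partite graph on the first $\rho_i$ parts. Let $P$ be the union of the $P_\ell$ on the set of all points. By~\ref{L2}, every clique of $P$ with at least two vertices lies in exactly one line. By~\ref{L1},
\begin{equation}\label{eq:dense}
\text{for every $i$, any $N/q$ or more points contain $K_{\rho_i}(m)$ in color $i$.}
\end{equation}

\subsection{Minimum degree}\label{sec:mindeg}

In this subsection we prove Theorem~\ref{thm:mindeg}, so each $H_i$ is $3$-connected or a triangle. In particular, no $H_i$ is separated by a set of at most two vertices. Let $\cX$ be the class of all $\cT$-free patterns, and let $i\preceq c$ mean that $H_c$ contains a copy of $H_i$.

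When two patterns are glued along at most one vertex or along an edge, every copy of $H_i$ lies in one of them. Hence $\cX$ is a gluing class. Every color is active, and~\ref{A1} and~\ref{A2} are immediate. For~\ref{A3}, we have $H_c\cong H_i$, and we color one edge with $j$ and all others with $i$. Thus Theorem~\ref{thm:forcing} applies to every $\cT$-free pattern $X$. It suffices to find such an $X$ and a set $S\subseteq V(X)$, of size at most the claimed bound, whose splitting forces some $H_i$ in color $i$.

Call a clique of color $i$ with $v(H_i)-1$ vertices an \emph{$i$-block}. Blocks of this kind were used in~\cite{GRS} for a clique with one extra vertex. A disjoint union of $i$-blocks contains no $H_i$. On the other hand,
\begin{equation}\label{eq:block}
\text{an $i$-full set of $\delta(H_i)$ vertices in an $i$-block yields $H_i$ in color $i$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
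Call a color $i$ \emph{large} if $v(H_i)>q\delta$, and \emph{small} otherwise. Let $a=q(\delta-1)+1$, so that $q<a\leq q\delta$. Choose a prime $p$ with $a\leq p\leq2a$, and let $S_0=[a]\times\mathbb{F}_p$. For each $i\in[q]$, the sets $\{(x,ix+y):x\in[a]\}$ with $y\in\mathbb{F}_p$ partition $S_0$. We call them \emph{$i$-rows}. Rows of different colors share at most one element. For each large $i$, extend every $i$-row to an $i$-block, using new vertices for each row. Call the resulting pattern $P_0$. It is $\cT$-free.

Any subset of $S_0$ with at least $|S_0|/q$ elements has at least $a/q>\delta-1$ elements in some $i$-row. So if $i$ is large and this subset is $i$-full, then~\eqref{eq:block} applies. If all colors are large, we take $X=P_0$ and $S=S_0$. Since $|S_0|\leq2q^2\delta^2$, this proves (ii).

For (i), put $m=q\delta$. Let $P$ be the line pattern of a $(q,m,150)$-system, with $\rho_i=r_i$ for small $i$ and $\rho_i=1$ for large $i$. We claim that $P$ is $\cT$-free. Suppose that it contains a copy $H$ of $H_i$ in color $i$. Then $i$ is small, and the edges of $H$ lie in at least two lines, since each $P_\ell$ is $r_i$-colorable. Join a vertex of $H$ to a line if it is incident with an edge of $H$ in that line. Let $\Gamma$ consist of the lines containing edges of $H$ and the vertices joined to at least two lines. Then $v(\Gamma)\leq m+\binom m2\leq m^2$, and $\Gamma$ has minimum degree at least two because $H$ is $2$-connected. By Lemma~\ref{lem:ear}, it has an ear $x_0\ell_1x_1\cdots\ell_{12}x_{12}$. But then $\{x_0,x_2\}$ separates $x_1$ from $x_3$ in $H$, a contradiction.

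Now let $S=V(P)\times S_0$. Form $X$ by placing a copy of $P$ on each set $V(P)\times\{y\}$, and a copy of $P_0$, with its own additional vertices, on each set $\{x\}\times S_0$. Small colors occur only in the disjoint copies of $P$, and large colors only in the disjoint copies of $P_0$, so $X$ is $\cT$-free. If $S$ splits, some $i$-full set contains at least a $1/q$ fraction of $S$, and hence of some fiber in each of the two directions. If $i$ is large, we conclude as in (ii). If $i$ is small, we apply~\eqref{eq:dense} and Observation~\ref{obs:complete}. As $|S|\leq2q^2\delta^2(q^2\delta)^{150C_0}$, this proves (i).

For (iii), write $\delta_i=\delta(H_i)$. First suppose that $v(H_i)\geq2\delta_i$ for both $i$. Let $S$ be a grid whose rows have $2\delta_1-1$ elements and whose columns have $2\delta_2-1$ elements. Using new vertices, extend the rows to disjoint $1$-blocks and the columns to disjoint $2$-blocks. In a splitting, one of $S_1$ and $S_2$ contains at least half of $S$, and~\eqref{eq:block} applies.

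Otherwise, say $v(H_2)\leq2\delta_2-1$. Let $I$ be a color class in a proper $(r_2+1)$-coloring of $H_2$. Take disjoint $1$-blocks, one for each vertex of $H_2-I$, and join two of them completely in color $2$ if the corresponding vertices are adjacent. The graph of color $2$ is $r_2$-colorable, so this pattern is $\cT$-free. Let $S$ consist of $\delta_1$ vertices from each block, so that $|S|\leq\delta_1(2\delta_2-2)$. In a splitting, either~\eqref{eq:block} gives $H_1$ in color $1$, or $S_2$ meets every block. In the latter case, the $2$-full set $S_2$ contains $H_2-I$ in color $2$, and we obtain $H_2$.
\end{proof}

\subsection{A polynomial bound}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Without $3$-connectivity, the line pattern with $\rho_i=r_i$ may contain $H_i$. For example, $H_i$ could be a long ring of $r_i$-colorable pieces. Excluding all such rings would cost an exponent growing with $n$. We therefore introduce a graph $Q_r$ that records what can be built from sparsely glued $r$-colorable pieces. If $H_i$ does not map to $Q_{r_i}$ in a suitable sense, the line pattern is safe. If it does, we use $\rho_i=r_i-1$ and assemble $H_i$ from several distant full sets.

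\subsubsection{The graphs $Q_r$}
Let $r\geq2$. Take two cliques $K=\{v_1,\dots,v_r\}$ and $K'=\{v_1',\dots,v_r'\}$. For each $(a,b)\in[r]^2$, take a clique $C_{ab}$ with $r-1$ vertices labeled by $[r]\setminus\{a\}$, a clique $C'_{ab}$ with $r-1$ vertices labeled by $[r]\setminus\{b\}$, and a vertex $u_{ab}$. All these sets are disjoint. Join $v_c$ to the vertices of each $C_{ab}$ whose label is not $c$, and join $v'_c$ to the vertices of each $C'_{ab}$ whose label is not $c$. Finally, join $u_{ab}$ to all of $C_{ab}\cup C'_{ab}$. This is $Q_r$.

The labels, with an extra color for the vertices $u_{ab}$, show that $Q_r$ is $(r+1)$-colorable. Moreover, every clique of $Q_r$ lies in a copy of $K_r$. Indeed, a clique containing $u_{ab}$ lies in $C_{ab}\cup\{u_{ab}\}$ or in $C'_{ab}\cup\{u_{ab}\}$, and any other clique can be completed by the vertices of $K$ or $K'$ carrying its missing labels.

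Call two vertices \emph{twins} if some clique with $r-1$ vertices is completely joined to both. Every vertex is its own twin. Also, $v_c$ is a twin of the vertex labeled $c$ in $C_{ab}$, and $v_a$ is a twin of $u_{ab}$. The analogous statements hold for $K'$.

\begin{lemma}\label{lem:mix}
Let $\alpha,\beta\in V(Q_r)$, and for each $k\in[12]$ prescribe one of the relations ``adjacent'' and ``twins''. There are vertices $\alpha=\alpha_0,\alpha_1,\dots,\alpha_{12}=\beta$ such that $\alpha_{k-1}$ and $\alpha_k$ are in the $k$th prescribed relation for every $k$.
\end{lemma}

\begin{proof}
Both relations are symmetric. Whatever is prescribed, we can reach $K\cup K'$ from any vertex in two steps, and we can stay inside $K$ or inside $K'$ for any number of steps.

Let $v_c\in K$, and let two steps be prescribed. Follow them inside $K$, say along $v_c,v_e,v_a$. We claim that for every $b$ the same two steps can lead from $v_c$ to $u_{ab}$. If $e=a$, go through $v_a$. If $e\neq a$, go through the vertex labeled $e$ in $C_{ab}$. In the same way, for a vertex of $K'$ and two prescribed steps, there is a $b$ such that $u_{ab}$ can be reached for every $a$. Hence any four prescribed steps can lead from any vertex of $K$ to any vertex of $K'$. Consequently, any eight steps can connect any two vertices of $K\cup K'$. Two further steps at each end complete the proof.
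\end{proof}

\subsubsection{Admissible patterns}
For a graph $T$, call a graph $G$ \emph{$T$-flexible} if, for every clique $B$ of $G$ with $0\leq|B|\leq2$, every homomorphism from $G[B]$ to $T$ extends to $G$. The $K_r$-flexible graphs are exactly the $r$-colorable graphs. They are also $Q_r$-flexible, since every clique of $Q_r$ lies in a $K_r$.

We divide the colors into three kinds, and assign to each color a level, an integer $\rho_i$, and, unless it is inactive, a graph $T_i$.
\begin{center}
\begin{tabular}{llccc}
kind & condition & level & $\rho_i$ & $T_i$\\ \hline
inactive & $r_i=1$ & $2$ & $1$ & --\\
soft & $r_i\geq2$ and $H_i$ is $Q_{r_i}$-flexible & $2r_i$ & $r_i-1$ & $K_{r_i}$\\
hard & $r_i\geq2$ and $H_i$ is not $Q_{r_i}$-flexible & $2r_i+1$ & $r_i$ & $Q_{r_i}$
\end{tabular}
\end{center}
The soft and hard colors will be the active ones. For each of them, $H_i$ is not $T_i$-flexible. Order the colors by nondecreasing level, and let $i\preceq c$ mean that the level of $i$ is at most that of $c$.

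\begin{definition}[Admissible pattern]
Let $i$ be soft or hard. A map from the vertices of a pattern to $V(T_i)$ is \emph{$i$-valid} if it sends
\begin{itemize}
\item the ends of every edge of color $i$ to adjacent vertices, and
\item the ends of every edge of color greater than $i$ to two vertices, possibly equal, that have a common neighbor.
\end{itemize}
Edges of color less than $i$ impose no condition. A pattern $Z$ is \emph{extendable at} $B\subseteq V(Z)$ if, for every soft or hard $i$, every $i$-valid map on $Z[B]$ extends to an $i$-valid map on $Z$. A pattern using only soft and hard colors is \emph{admissible} if it is extendable at every clique with at most two vertices, and \emph{strongly admissible} if it is extendable at every monochromatic clique.
\end{definition}

Both properties pass to subpatterns, and admissibility passes to blow-ups. Suppose that two patterns intersect in a common clique. Every clique of their union lies in one of them, and we can extend a map first to that pattern and then across the common clique. It follows that the admissible patterns form a gluing class, which we now call $\cX$, and that gluing along a monochromatic clique preserves strong admissibility.

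\begin{lemma}\label{lem:mono}
Let all edges of a pattern $Z$ have the same soft or hard color $j$. If $Z$ is $T_j$-flexible, then it is admissible. If $Z$ is $r_j$-colorable, then it is strongly admissible.
\end{lemma}

\begin{proof}
Let $f$ be $i$-valid on a clique $B$. If $i>j$, every extension is valid. If $i<j$, any two values of $f$, equal or not, have a common neighbor. We give all vertices outside $B$ one fixed value, taken from $f(B)$ unless $B$ is empty. If $i=j$, the first assertion is the definition of flexibility. For the second, extend the clique $f(B)$ to a $K_{r_j}$ in $T_j$, and map $Z$ to this clique by a proper coloring that agrees with $f$.
\end{proof}

Edgeless patterns are strongly admissible as well.

\begin{lemma}\label{lem:adapted}
The class $\cX$ is adapted to $\cT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mono}, the active colors are exactly the soft and hard ones. Every subgraph of color $i$ in an admissible pattern is $T_i$-flexible, which gives~\ref{A1}. For~\ref{A2}, the first part is clear. If $i$ is active and $c$ has smaller level, then either $r_c<r_i$, or $r_c=r_i$ with $c$ soft and $i$ hard. In both cases $H_c$ is $T_i$-flexible, and Lemma~\ref{lem:mono} applies.

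In~\ref{A3} we may assume $j<i$, as otherwise the two colors have the same level and can be exchanged. Let $I$ be a color class in a proper coloring of $H=H_c$ with $r_c+1=r_i+1$ colors. Color the edges meeting $I$ with $j$ and the others with $i$. Since $H$ has no isolated vertices, and any value at one end of an edge extends validly to that edge, it is enough to prove extendability at each edge $xy$. Let $h$ be active, and let $x\mapsto\alpha$, $y\mapsto\beta$ be $h$-valid.

If $h>i$, there are no conditions. If $h=i$, the only conditions concern $H-I$, which is $r_i$-colorable and hence $T_i$-flexible. Let $h<i$. If $xy$ has color $j$, say with $x\in I$, map $I$ to $\alpha$ and all other vertices to $\beta$. If $xy$ has color $i$, then $\alpha$ and $\beta$ have a common neighbor $\gamma$. Map $x$ to $\alpha$ and the rest of $H-I$ to $\beta$. Map $I$ to $\gamma$ if $h=j$, and to $\beta$ otherwise. In each case the map is $h$-valid.
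\end{proof}

From now on, $P$ is the line pattern of a $(q,n,150)$-system with the numbers $\rho_i$ from the table. It has $N=(qn)^{150C_0}$ vertices. Each $P_\ell$ is strongly admissible by Lemma~\ref{lem:mono}.

\begin{lemma}\label{lem:Padm}
For every set $W$ of at most $n$ points, $P[W]$ is strongly admissible.
\end{lemma}

\begin{proof}
Let $i$ be active, and let $f$ be $i$-valid on a monochromatic clique $B\subseteq W$.

Suppose first that $T_i=K_2$. Then $\rho_j=1$ for all $j\leq i$, so all edges of $P$ have colors greater than $i$. Two vertices of $K_2$ with a common neighbor are equal. Hence $f$ is constant, and it extends to a constant map.

In all other cases, $T_i$ has the following property.
\begin{itemize}
\item[$(*)$] For every path $x_0\ell_1x_1\cdots\ell_{12}x_{12}$ in the incidence graph and all $\alpha,\beta\in V(T_i)$, there are vertices $\alpha=\alpha_0,\dots,\alpha_{12}=\beta$ of $T_i$ such that each $P_{\ell_k}$ has an $i$-valid map with $x_{k-1}\mapsto\alpha_{k-1}$ and $x_k\mapsto\alpha_k$.
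\end{itemize}
To verify this, consider distinct points $x,y$ on a line $\ell$. If $\ell$ does not have color $i$, any two values with a common neighbor can be realized at $x$ and $y$, by giving all other points the value of $y$. Now let $\ell$ have color $i$. If $T_i=K_r$ with $r\geq3$, then $P_\ell$ is $(r-1)$-colorable. Any two distinct values can then be realized, by using the value of $x$ nowhere else. As any two vertices of $K_r$ have a common neighbor and are joined by a walk of length $12$, we obtain $(*)$. If $T_i=Q_r$, fix a proper $r$-coloring of $P_\ell$. If $x$ and $y$ are in different classes, any two adjacent values can be realized, since they lie in a $K_r$. If they are in the same class, any two twins can be realized, by mapping that class to the twins and the other classes to their common clique. Twins have a common neighbor, so $(*)$ follows from Lemma~\ref{lem:mix}.

Let $\mathcal{L}_0$ be the set of lines with at least two points in $W$, so that $|W|+|\mathcal{L}_0|\leq n^2$. We may assume that $B$ lies in a line $\ell_0\in\mathcal{L}_0$. Indeed, otherwise either $P[W]$ is edgeless, or $B$ is an isolated vertex of $P[W]$ and it suffices to treat $B=\emptyset$. For each $\mathcal{L}\subseteq\mathcal{L}_0$ containing $\ell_0$, we show by induction on $|\mathcal{L}|$ that $f$ extends to a map on $W$ that is $i$-valid on $P[W\cap\ell]$ for all $\ell\in\mathcal{L}$. For $\mathcal{L}=\{\ell_0\}$, this holds because $P_{\ell_0}$ is strongly admissible.

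Let $|\mathcal{L}|\geq2$, and let $\Gamma$ be the incidence graph between $\mathcal{L}$ and the points of $W$ lying on at least two lines of $\mathcal{L}$. If a line $\ell\neq\ell_0$ has degree at most one in $\Gamma$, apply the induction hypothesis to $\mathcal{L}\setminus\{\ell\}$. Then redefine the map on $W\cap\ell$, keeping its value at the shared point if there is one. If there is no such line, Lemma~\ref{lem:ear} gives an ear $x_0\ell_1\cdots\ell_{12}x_{12}$ avoiding $\ell_0$. Apply the induction hypothesis to $\mathcal{L}\setminus\{\ell_1,\dots,\ell_{12}\}$, and use $(*)$ to redefine the map on these twelve lines, keeping its values at $x_0$ and $x_{12}$. Each $\ell_k$ meets the other lines of $\mathcal{L}$ inside $W$ only in $x_{k-1}$ and $x_k$. So the new map is well defined and unchanged on all remaining lines.
\end{proof}

\subsubsection{The construction}
A \emph{bundle} is the disjoint union of $q+1$ copies of $P$. A \emph{tag} is a triple $(i,C,C')$, where $i\in[q]$, and $C$ and $C'$ are cliques of color $i$ with $\rho_i$ vertices lying in different copies of $P$ in the bundle. Let $M$ be the number of tags. Take an $(M,n^2,n)$-system whose lines are colored by tags, and call it the \emph{outer system}. Its size will not affect our bound.

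To form the pattern $Z$, start with disjoint copies of the bundle, one for each outer point. Then do the following for each outer line $\ell$ whose tag $(i,C,C')$ has a soft color $i$. Put $r=r_i$, and index $r^2$ of the parts of $\ell$ by the pairs $(a,b)\in[r]^2$. Add two new cliques $K_\ell$ and $K'_\ell$ of color $i$ with $r$ vertices each, which we call \emph{cores}. For each outer point in the part $(a,b)$, join the copy of $C$ in its bundle to $K_\ell$ as $C_{ab}$ is joined to $K$ in $Q_r$. Likewise, join the copy of $C'$ to $K'_\ell$ as $C'_{ab}$ is joined to $K'$. All these edges have color $i$.

\begin{lemma}\label{lem:Zadm}
The pattern $Z$ is locally in $\cX$.
\end{lemma}

\begin{proof}
Call a core together with the cliques joined to it a \emph{connector}. A connector has a single color $i$, and the labels give a proper $r_i$-coloring of it. So it is strongly admissible by Lemma~\ref{lem:mono}. It meets each copy of $P$ in a monochromatic clique or not at all.

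Let $J$ be the bipartite graph in which a copy of $P$ and a connector are adjacent if they intersect. Send each copy to its outer point and each connector to its outer line. This is a homomorphism from $J$ to the outer incidence graph. It is injective on every neighborhood, because a connector meets at most one copy in each bundle, and the two connectors of a line meet different copies. By~\ref{L2}, $J$ has no cycle of length at most $2n$.

Let $W\subseteq V(Z)$ with $|W|\leq n$. Consider the copies of $P$ meeting $W$ and the connectors whose cores meet $W$. They cover all vertices and edges of $Z[W]$. There are at most $n$ of them, so they span a forest in $J$. Their restrictions to $W$ are strongly admissible, by Lemma~\ref{lem:Padm} in the case of the copies of $P$. Adding these restrictions in breadth-first order in the forest, we build $Z[W]$ by gluing along monochromatic cliques. Thus $Z[W]$ is strongly admissible.
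\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $D=(q+1)N\cdot qn$, which is at most $(qn)^C$ for an absolute constant $C$. Suppose that $s_q(\cT)>D$. By Lemmas~\ref{lem:adapted} and~\ref{lem:Zadm}, we can apply Theorem~\ref{thm:forcing} to $X=Z(qn)$ and obtain a $\cT$-free pattern $X^+$.

The cells of any one bundle contain $D$ vertices in total, so their union splits into sets $S_1,\dots,S_q$. Give each vertex of the bundle a color $i$ such that its cell has at least $n$ vertices in $S_i$. In each of the $q+1$ copies of $P$, some color is given to at least $N/q$ vertices, and for two copies this color is the same. By~\eqref{eq:dense}, there is a tag $(i,C,C')$ for which all vertices of $C\cup C'$ are given color $i$. Assign this tag to the outer point of the bundle. The $i$-full set $S_i$ then has at least $n$ vertices in the cell of each vertex of $C\cup C'$.

Some tag $(i,C,C')$ is assigned to at least a $1/M$ fraction of the outer points. If $i$ is inactive or hard, then $|C|=r_i$, and Observation~\ref{obs:complete} gives $H_i$ in color $i$, a contradiction.

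So $i$ is soft, and $H_i$ has a homomorphism to $Q_r$, where $r=r_i$. By~\ref{L1}, some outer line $\ell$ colored by this tag has, in each part $(a,b)$, a point to which the tag was assigned. Let $S^{ab}$ be the $i$-full set belonging to the bundle of that point. We embed $H_i$ along the homomorphism. The preimages of $K$ and $K'$ go into the corresponding cells of $K_\ell$ and $K'_\ell$. The preimages of $C_{ab}$ and $C'_{ab}$ go into $S^{ab}$, within the corresponding cells of $C$ and $C'$. The preimages of $u_{ab}$ go to vertices outside $X$ that are joined to all of $S^{ab}$ in color $i$. There are at least $n$ choices for each vertex, so the images can be chosen distinct. This gives $H_i$ in color $i$, again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:forcing}}\label{sec:forcing}

\subsection{The basic construction}

A set of copies of a graph $F$ is a \emph{forest of copies} if it has an enumeration $F_1,\dots,F_k$ such that, for each $j\geq2$, the set $V(F_j)\cap\bigcup_{h<j}V(F_h)$ either has at most one element, or is an edge both of $F_j$ and of some earlier copy. We use the girth Ramsey theorem in the following form.

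\begin{theorem}[Reiher and R\"odl~\cite{RR}]\label{thm:RR}
For every graph $F$ and all integers $q,t\geq2$, there are a graph $G$ and a family $\cF$ of induced copies of $F$ in $G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In every $q$-coloring of $E(G)$, some member of $\cF$ is monochromatic.
\item Every subfamily of $\cF$ with $k$ members, where $2\leq k\leq t$, can be extended to a forest of copies by adding at most $k-2$ members of $\cF$.
\end{enumerate}
\end{theorem}

We apply this theorem to one color at a time. Repeated applications of it to edge-partitioned graphs appear also in~\cite{BMRRSS}.

\begin{lemma}\label{lem:canonical}
Let $Z$ be locally in a gluing class $\cX$. There is a pattern $Y$, locally in $\cX$, such that for every map $\phi\colon E(Y)\to[q]$ there is a copy of $Z$ in $Y$ on which $\phi(e)$ depends only on the color of $e$ in the pattern.
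\end{lemma}

\begin{proof}
It suffices to find, for a given color $i$, a pattern $Y$ locally in $\cX$ in which there is always a copy of $Z$ with $\phi$ constant on the edges of color $i$. Indeed, applying this statement for $i=1,\dots,q$ in turn gives patterns $Z=Z_0,Z_1,\dots,Z_q$. Given $\phi$ on $Z_q$, we then find nested copies of $Z_{q-1},\dots,Z_0$, making $\phi$ constant on one more color each time.

If $Z$ has no edge of color $i$, take $Y=Z$. Otherwise, let $F$ be the graph on $V(Z)$ formed by the edges of color $i$, and apply Theorem~\ref{thm:RR} with $t=n^2$. By (ii) with $k=2$, two members of $\cF$ share at most one vertex, or exactly the two ends of a common edge. We can therefore complete every member of $\cF$ to a copy of $Z$ on the same vertex set without conflicts. Let $Y$ be the union of these copies. The coloring property follows from (i).

Let $W\subseteq V(Y)$ with $|W|\leq n$. The vertices and edges of $Y[W]$ are covered by at most $n^2$ of the copies. By (ii), they are covered by copies corresponding to a forest of copies. The restriction of each of these to $W$ belongs to $\cX$. Adding the restrictions in the order of the forest builds $Y[W]$ by gluing along at most one vertex or along a common edge of color $i$. Hence $Y[W]\in\cX$.
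\end{proof}

\subsection{Adding vertices of small degree}

We must still prevent different colors of the pattern from receiving the same value of $\phi$. We do this by adding small test patterns, as in the passage from weak to strong gadgets in~\cite{GRS}.

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Let $Z$ be the disjoint union of $X$ and one copy of each member of $\cX$ on at most $n$ vertices. Then $Z$ is locally in $\cX$, and the set of colors occurring in it is the set $A$ of active colors. Let $Y$ be given by Lemma~\ref{lem:canonical}. Since $Y$ is locally in $\cX$ and every $H_i$ has at most $n$ vertices, $Y$ is $\cT$-free by~\ref{A1}. So its underlying graph $G$ is not $q$-Ramsey for $\cT$.

Form $G^+$ from $G$ by adding, for every $S\subseteq V(G)$ with $|S|\leq D$, a set of $nq^D$ new vertices whose neighborhood is exactly $S$. If $G^+$ were $q$-Ramsey for $\cT$, a Ramsey-minimal subgraph of it would contain a new vertex, giving $s_q(\cT)\leq D$. Hence $G^+$ has a $\cT$-free coloring $\phi$.

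By the choice of $Y$, there are a copy of $Z$ and a map $\pi\colon A\to[q]$ such that $\phi$ takes the value $\pi(i)$ on all edges of color $i$ in this copy. Let $i\in A$. If $i\not\preceq\pi(i)$, then by~\ref{A2} the pattern $Z$ contains $H_{\pi(i)}$ in color $i$, which is impossible as $\phi$ is $\cT$-free. Thus $i\preceq\pi(i)$, and $\pi$ maps $A$ to itself. It follows that $\pi(i)\sim i$ whenever $i$ lies on a cycle of the map $\pi$.

Suppose that $\pi$ is not a permutation of $A$. Then there are distinct $i,j\in A$ such that $i$ lies on a cycle of $\pi$ and $\pi(i)=\pi(j)$. Call this common value $c$. We have $j\preceq c\sim i$, so by~\ref{A3} the pattern $Z$ contains a copy of $H_c$ using only the colors $i$ and $j$. Under $\phi$, all its edges have color $c$, a contradiction. So $\pi$ is a permutation of $A$ with $\pi(i)\sim i$ for all $i$. Extend it to $[q]$ by the identity.

Let $X^+$ be the graph $G^+$ colored by $\pi^{-1}\circ\phi$. It is $(H_{\pi(1)},\dots,H_{\pi(q)})$-free, and the chosen copy of $X$ appears in it with its original colors. Finally, let $S$ be a set of at most $D$ vertices of this copy. Among the $nq^D$ new vertices with neighborhood $S$, at least $n$ have their edges to $S$ colored in the same way. Partitioning $S$ according to these colors shows that $S$ splits.
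\end{proof}

\section{Conclusion}

For general graphs, Theorem~\ref{thm:poly} is polynomial in $q$ but involves the order of the graphs, while Theorem~\ref{thm:maxdeg} involves only their degrees but is exponential in $q$. We expect a common strengthening. It holds for $3$-connected graphs by Theorem~\ref{thm:mindeg} and for bipartite graphs by Theorem~\ref{thm:maxdeg}.

\begin{conj}
There is an absolute constant $C$ such that $s_q(H)\leq(q\Delta(H))^C$ for every graph $H$ and every $q\geq2$.
\end{conj}

Our exponents are large, and the best known lower bounds, which come from cliques, are essentially quadratic. It would be interesting to know whether cliques remain close to extremal for many colors.

\begin{question}
Is $s_q(H)\leq q^{2+o(1)}$ for every fixed graph $H$, as $q\to\infty$?
\end{question}

Finally, we do not know whether the factor $4$ lost in Theorem~\ref{thm:mindeg}(iii) is necessary.

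\begin{question}
Is $s_2(H)\leq\delta(H)^2$ for every $3$-connected graph $H$?
\end{question}

\end{document}
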